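\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{A quasi-polynomial bound for equating $k$ maximum degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for an absolute constant $C$, every graph with $n\ge k^{C\log k}$ vertices and maximum degree $\Delta$ has an induced subgraph on at least $n-k^{C\log k}\sqrt{\Delta}$ vertices whose maximum degree is attained at least $k$ times. This gives the conjecture of Caro, Lauri and Zarb, recently settled by Liu and Zeng, with a quasi-polynomial constant in place of a superexponential one. We also show that the constant cannot be linear in $k$.
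\end{abstract}

\section{Introduction}

Call a graph \emph{$k$-good} if at least $k$ of its vertices have maximum degree. Caro and Yuster \cite{CY10} asked how many vertices must be deleted from an $n$-vertex graph to make it $k$-good. They conjectured that $O_k(\sqrt n)$ suffice, and proved this for $k\le 3$. Caro, Lauri and Zarb \cite{CLZ} proposed a stronger form.

\begin{conjecture}\label{conj}
For each $k$ there is $c_k$ such that every sufficiently large graph of maximum degree $\Delta$ can be made $k$-good by deleting at most $c_k\sqrt\Delta$ vertices.
\end{conjecture}

Gir\~ao and Popielarz \cite{GP} proved an approximate version, in which the $k$ equal degrees are within $O_k(1)$ of the maximum. Liu and Zeng \cite{LZ} recently proved the conjecture itself. Their constant comes from iterating the hypergraph Ramsey theorem; when $\Delta$ is large enough in terms of $k$, their argument gives $k^{(1/2+o(1))k}$. In the other direction, unions of stars show that $c_k=\Omega(k)$ (see \cite{CLZ,GP}).

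Two related problems have similar gaps. Let $h(k)$ be the largest order of a graph with no $k$-good induced subgraph. Caro and Yuster \cite{CY20} proved that $h(k)=\Omega(k^{3/2}/\sqrt{\log k})$, while their upper bound is the exponential one given by Ramsey's theorem. Caro, Shapira and Yuster \cite{CSY} showed that deleting $C(k)\le k^{O(k)}$ vertices from a large graph is enough to create $k$ equal degrees, not necessarily maximum.

Our main result is a quasi-polynomial bound, valid for every $\Delta$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds for all $k\ge2$. Every graph with $n\ge k^{C\log k}$ vertices and maximum degree $\Delta$ has a $k$-good induced subgraph on at least $n-k^{C\log k}\sqrt\Delta$ vertices.
\end{theorem}

In particular $h(k)\le k^{O(\log k)}$, and the proof also gives $C(k)\le k^{O(\log k)}$. We know of no earlier subexponential bound for any of the three quantities. In Section~\ref{remarks} we show that the unions of stars are not extremal, so that the bound $O(k\sqrt\Delta)$ which they suggest is false.

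\begin{theorem}\label{lower}
There is $c>0$ such that, for $k$ large and $\Delta\ge\Delta_0(k)$, some graph of maximum degree at most $\Delta$ cannot be made $k$-good by deleting at most $c\,k^{5/4}(\log k)^{-1/4}\sqrt\Delta$ vertices.
\end{theorem}

\section{Proofs}

We write $\Gamma(x)$ for the neighbourhood of $x$, put $d(x,U)=|\Gamma(x)\cap U|$, and let $e(U)$ be the number of edges inside $U$. Since a $k$-good graph is $(k-1)$-good, we assume throughout that $k$ is sufficiently large. The notation $a\ll b$ means that $b=a^c$ for a sufficiently large absolute integer $c$; in a chain, the exponents are chosen from left to right.

The proof has two parts. We first find many deleted vertices whose degrees into the remaining graph are close to one another and well above its maximum degree. We then make some of these degrees equal. Liu and Zeng \cite{LZ} follow the same plan, and the exchange argument and the treatment of cliques in Lemma~\ref{gap} have counterparts in their paper. To obtain polynomial bounds in the first part we use a theorem of Jin, Milojevi\'c, Tomon and Zhang.

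\begin{theorem}[\cite{JMTZ}]\label{cut}
There is $0<\varepsilon\le 1/4$ such that, for $m$ large, every graph with $m$ edges and no clique of size $m^{1/4}$ has a cut with at least $m/2+m^{1/2+\varepsilon}$ edges.
\end{theorem}

\begin{lemma}\label{gap}
There is an absolute constant $C_0$ such that the following holds for all large integers $K$. From any graph $G$ of maximum degree $\Delta\ge1$ we can delete at most $K^{C_0}\sqrt\Delta$ vertices so that the remaining graph $H$ satisfies one of the following.
\begin{itemize}
\item[(i)] $H$ is $K$-good or has no vertices.
\item[(ii)] For some integer $1\le\omega\le K^{C_0}\sqrt\Delta$, there are $K$ deleted vertices $x$ for which the numbers $d(x,H)$ differ by at most $\omega$ and are all at least $\Delta(H)+K\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K\ll L$, $K^{C_0}=L^4$ and $\Lambda=L^3\lceil\sqrt\Delta\rceil$, and suppose that the lemma fails for $G$. We shall only use this for induced subgraphs $H$ which miss $O(K\Lambda)$ vertices of $G$.

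Take such an $H$, let $\theta\ge\Delta(H)$ and $K\le\ell\le6\Lambda$, and let $I$ be a set of vertices outside $H$ with $d(x,H)\le\theta+\ell$ for all $x\in I$. Since (ii) fails for $\omega=2^j$, fewer than $K^2$ vertices of $I$ have $d(x,H)-\theta\in[2^jK,2^{j+1}K)$. So all but $K^2\log_2\ell$ vertices of $I$ have $d(x,H)<\theta+K$, and
\begin{equation}\label{nogap}
\sum_{x\in I}\bigl(d(x,H)-\theta\bigr)\le K|I|+4K^2\ell .
\end{equation}

A \emph{state} is a pair $(G',D)$, where $G'$ is such a subgraph, $D\in\ZZ+\frac12$ and $\Delta(G')\le D$. For real $\ell\ge0$ let
\[
\psi(\ell)=\max_{B\subseteq V(G')}\bigl(e(G')-e(G'-B)-(D-\ell)|B|\bigr),
\]
and call a maximising set $B$ \emph{$\ell$-optimal}. The function $\psi$ is non-negative, continuous and piecewise linear, and $\psi'(\ell)=|B|$ wherever the derivative exists. Let $B$ be $\ell$-optimal and $H=G'-B$. Moving single vertices shows that $\Delta(H)\le D-\ell\le d(x,H)$ for all $x\in B$. In particular $\Delta(G[B])\le\ell$. Call $x\in B$ \emph{tight} if $d(x,H)<D-\ell+K$. If $\ell$ is an integer, we call $(H,D-\ell)$ the \emph{next state}.

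\begin{claim}\label{size}
If $K\le\ell\le2\Lambda$ and $B$ is $\ell$-optimal, then $|B|\le24K\ell$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{size}]
Otherwise take $I\subseteq B$ of size $\lfloor24K\ell\rfloor+1$. In $G'-I$, repeatedly delete a vertex of maximum degree until the maximum degree is at most $\theta=D-3\ell$. As (i) never holds, the deleted set $Q$ has size at most $4K\ell$. Each vertex of $Q$ has at most $3\ell$ neighbours in $I$, and each $x\in I$ has $d(x,G'-I)\ge\theta+2\ell$. So \eqref{nogap} gives $2\ell|I|-12K\ell^2\le K|I|+12K^2\ell$, whence $|I|\le24K\ell$, a contradiction.
\end{proof}

We have $\psi(\ell)=e(B)+\sum_{x\in B}(d(x,H)-D+\ell)$. In the range of Claim~\ref{size} it follows from \eqref{nogap} that
\begin{equation}\label{psi}
\psi(\ell)\le e(B)+28K^2\ell\le \ell|B|/2+28K^2\ell .
\end{equation}
Hence $(\psi/\ell^2)'\ge-K^3/\ell^2$. Define the \emph{potential} of the state to be $p=\psi(L)/L^2$. Then
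\begin{equation}\label{mono}
\psi(\ell)/\ell^2-K^3/\ell\le p\le13K\qquad\text{for }K\le\ell\le L.
\end{equation}

\begin{claim}\label{exchange}
Let $B$ be $\lambda$-optimal, where $\lambda\in\{L,2\Lambda\}$. Let $A\subseteq B$ be a set of at least $L/K$ tight vertices with $e(A)\le\rho|A|^2/2$, where $\rho\ge K^{-3}$. Then the next state has potential at least $1/(2\rho)-K^{10}(\log L)/L$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{exchange}]
Let $(H,D')$ be the next state and $\phi$ its function $\psi$. Put $\ell_1=L/K^4$, let $K\le\ell\le\ell_1$, and let $Q$ be $\ell$-optimal for $(H,D')$. The graph $H$ minimises $e(H)-D'|H|$ among the induced subgraphs of $G'$. For $I\subseteq A$, comparing $H$ with $H-Q+I$ gives
\[
0\le \ell|Q|-\phi(\ell)+e(I)+\sum_{x\in I}\bigl(d(x,H-Q)-D'\bigr).
\]
By \eqref{nogap} with $\theta=D'-\ell$, the last sum is at most $-(\ell-K)|I|+8K^2\ell$. Put each vertex of $A$ into $I$ independently with probability $(\ell-K)/(\rho|A|)\le1$. Taking expectations,
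\[
\ell|Q|-\phi(\ell)\ge\frac{(\ell-K)^2}{2\rho}-8K^2\ell\ge\frac{\ell^2}{2\rho}-K^5\ell .
\]
Thus $(\phi/\ell)'\ge1/(2\rho)-K^5/\ell$. Integrating from $K$ to $\ell_1$, we get $\phi(\ell_1)/\ell_1^2\ge1/(2\rho)-2K^5(\log L)/\ell_1$. Now apply \eqref{mono}.
\end{proof}

\begin{claim}\label{increment}
If $p\ge1/4$ and $B$ is $L$-optimal, then the next state has potential at least $p+1/L$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{increment}]
Let $H=G'-B$, let $Z$ be the set of tight vertices of $B$, and put $m=e(Z)$. As $|B\sm Z|\le K^2\log_2L$, inequality \eqref{psi} gives $m\ge pL^2-K^3L\log L\ge L^2/5$. Also $2m/L\le|Z|\le24KL$.

A clique of size $K^2$ in $Z$ would contain $K$ vertices with a common value of $d(x,H)$. This value exceeds $\Delta(H)$ because $D\notin\ZZ$, so adding these vertices to $H$ would give a $K$-good graph. Hence Theorem~\ref{cut} applies, and $Z$ splits into two parts which together span at most $m/2-m^{1/2+\varepsilon}$ edges. By convexity one of the parts, say $A$, has $e(A)\le\rho|A|^2/2$, where
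\[
\rho=(2m-4m^{1/2+\varepsilon})/|Z|^2\ge K^{-3}.
\]
At least $m/2$ edges leave $A$, so $|A|\ge m/(2L)\ge L/10$. Finally, $|Z|\ge2m/L$ gives
\[
\frac1{2\rho}\ge\frac{m+2m^{1/2+\varepsilon}}{L^2}\ge p+\frac{L^{2\varepsilon}/2-K^3\log L}{L}.
\]
As $K\ll L$, we are done by Claim~\ref{exchange}.
\end{proof}

Start from $(G,\Delta+\frac12)$. While there is a $\Lambda$-optimal set of size less than $K^5$, pass to the next state. This happens at most $\sqrt\Delta$ times, since the graph always has a vertex and so $D$ stays positive. At the end $\psi(2\Lambda)\ge K^5\Lambda$. By \eqref{psi}, a $2\Lambda$-optimal set spans at least $\Lambda$ edges, so it has at least $\sqrt\Lambda-K^2\log_2(2\Lambda)\ge L$ tight vertices. Claim~\ref{exchange} with $\rho=1$ gives a state of potential at least $1/4$. Now apply Claim~\ref{increment} $13KL$ times, which deletes $O(K^2L^2)$ further vertices. The potential then exceeds $13K$, contradicting \eqref{mono}.
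\end{proof}

We turn to the second part. Let $X$ and $V$ be disjoint vertex sets in a graph, and let $\omega$ be a positive integer. We say that $X$ is \emph{$\omega$-balanced} if the numbers $d(x,V)$, $x\in X$, differ by at most $\omega$. We say that $X$ can be \emph{levelled at cost $c$} if there are $S\subseteq X$ and $W\subseteq V$, with $|W|\le c$, such that $d(x,S\cup(V\sm W))$ attains its maximum over $x\in S$ at least $k$ times. The link with Lemma~\ref{gap} is as follows.
\begin{itemize}
\item[$(*)$] If $K/2$ of the vertices in (ii) form a set which can be levelled at cost $K\omega/2$, with $V=V(H)$, then $G[S\cup(V\sm W)]$ is $k$-good.
\end{itemize}
Indeed, in this graph the vertices of $S$ have degree at least $\Delta(H)+K\omega/2$, and the others have degree at most $\Delta(H)+K/2$.

We view the vertices to be levelled as rows of the adjacency matrix, and write $a_y\in\{0,1\}^X$ for the column of a vertex $y$. A set $U$ is \emph{$(m,\eta)$-robust} on a non-empty set $L$ if, for every $L'\subseteq L$ with $|L'|>(1-\eta)|L|$, the $L'\times U$ submatrix has real rank at least $m$. From now on $r=k^3$.

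The next lemma says that, when there are many robust sets, an approximate fractional solution can be made exact.

\begin{lemma}\label{switch}
Let $\ell$ be an integer with $r\le\ell\le e^{\sqrt k}$. Let $L$ be a vertex set and $f\colon L\to\ZZ$. Let $w$ assign weights in $[0,1]$, of total at most $M$, to the vertices outside $L$. Let $U_1,\dots,U_N$ be disjoint sets, each $(r,1/\ell)$-robust on $L$, on which $1/\ell\le w\le1-1/\ell$. Suppose that $\sqrt M\le N/\ell^{10}$ and that $f(x)-w(\Gamma(x))$ varies by at most $N/\ell^{10}$ on $L$.

Then there are $S\subseteq L$ and $W\subseteq\operatorname{supp}w$, with $|S|\le2\ell^2$ and $|W|\le2\ell M$, such that $F(x)=f(x)+d(x,S)-d(x,W)$ attains its maximum over $S$ at least $k$ times.
\end{lemma}

\begin{proof}
Note that $Nr\le\ell M$, and so $N\ge\ell^{19}$. Draw $s=2r\ell$ random rows from $L$. While the rank on $U_i$ is below $r$, each new row raises it with probability at least $1/\ell$. By Markov's inequality, there is therefore a set $S_0$ of at most $s$ rows on which $N_1\ge N/2$ of the $U_i$ have rank at least $r$. Keep only these $U_i$, and shrink each to $r$ columns which are independent on $S_0$.

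Let $q=\lceil k^{1.8}\rceil$, and let $\mathcal P_i$ consist of the sets $P\subseteq U_i$ with $|d(x,P)-d(x,U_i)/2|\le q/2$ for all $x\in S_0$. Hoeffding's inequality gives $|\mathcal P_i|\ge2^{r-1}$. For $S\subseteq S_0$ put
\[
\Phi(S)=\sum_i\log_2\bigl|\{(d(x,P))_{x\in S}:P\in\mathcal P_i\}\bigr| .
\]
By linear independence $\Phi(S_0)\ge(r-1)N_1$. Choose $S$ to maximise $\Phi(S)-N_1|S|/s$. Then $\Phi(S)\ge(r-2)N_1$, so $|S|\ge(r-2)/\log_2(q+1)\ge kq$.

An \emph{$x$-switch} in $U_i$ is a pair $P,Q\in\mathcal P_i$ with $1\le d(x,P)-d(x,Q)\le q$ and $d(z,P)=d(z,Q)$ for all $z\in S\sm\{x\}$. Removing $x$ from $S$ lowers $\Phi$ by at least $N_1/s$. It lowers the $i$th term by at most $\log_2(q+1)$, and not at all if $U_i$ has no $x$-switch. So at least $N_1/(s\log_2(q+1))$ of the $U_i$ have an $x$-switch. We can thus greedily assign $\lceil N/\ell^5\rceil$ switches to each $x\in S$, all in different sets $U_i$.

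Choose $W$ at random, treating the sets with an assigned switch and all other vertices independently. If $U_i$ has the assigned switch $(P,Q)$, then with probability $1/\ell$ set $W\cap U_i=Q$ and call the switch \emph{ready}; otherwise include each $y\in U_i$ with probability $(w(y)-1_Q(y)/\ell)/(1-1/\ell)$. Include every other vertex $y$ with probability $w(y)$. Then $d(x,W)$ has mean $w(\Gamma(x))$ and variance at most $rM$. By the inequalities of Markov and Chebyshev, there is an outcome in which $|W|\le4M$, and every $x\in S$ has at least $N/(2\ell^6)$ ready switches and satisfies $|d(x,W)-w(\Gamma(x))|\le10\sqrt{srM}$. In this outcome $F$ varies by at most $N/\ell^7$ on $S$.

Replacing $Q$ by $P$ in a ready $x$-switch lowers $F(x)$ by between $1$ and $q$, and fixes the other values. Let $c$ be the present minimum of $F$, and use switches to bring every value into $(c-q,c]$. Some value is now taken at least $k$ times. Use $q$ further switches at each vertex with a different value. At the end $|W|\le4M+Nr\le2\ell M$.
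\end{proof}

To apply Lemma~\ref{switch} we must restrict to rows with nearly equal values, and this may destroy the rank. The next lemma shows that a random perturbation prevents this, even if we control it only on pairs of rows.

\begin{lemma}\label{spread}
Let $U_1,\dots,U_N$ be $(m,\eta)$-robust on a set $X$ of size $n$, where $m\ge(60ks)^2$ for a positive integer $s$. Let $0<\sigma\le\Lambda$ and $\eta n\ge16(\Lambda/\sigma)^2$. Let $\varphi$ be a random partial function from $X$ to $\RR$ such that, for all distinct $x,x'\in X$,
\[
\PP(|\varphi(x)|\le\Lambda)\ge1/2\qquad\text{and}\qquad\PP(|\varphi(x)-\varphi(x')|\le\sigma)\le k\sigma/\Lambda ,
\]
where both events require the values to be defined. Then, for some outcome, $\varphi$ is defined and varies by at most $\sigma$ on a set $L$ of size at least $\eta\sigma n/(128\Lambda)$, on which at least $\eta N/64$ of the $U_i$ are $(s,\eta/64)$-robust.
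\end{lemma}

\begin{proof}
Choose $c$ uniformly from $[-2\Lambda,2\Lambda]$, and let $L=\{x:|\varphi(x)-c|\le\sigma/2\}$. With $\delta=\sigma/(4\Lambda)$, we have $\delta/2\le\PP(x\in L)\le\delta$ and $\PP(x,x'\in L)\le4k\delta^2$.

Fix $U=U_i$, and regard each $x\in X$ as its row vector in $\RR^U$. Let $F(L)$ be a subspace of dimension less than $s$ containing as many members of $L$ as possible, and let $L^*$ be the set of the other members of $L$. We claim that $\EE|L^*|\ge\eta\delta n/16$.

Suppose not. Put $t=3600k^2s$ and $u=\lceil\eta n\rceil$, and let $L_0,\dots,L_t$ be independent copies of $L$. For $1\le j\le t$, robustness lets us choose a set $O_j$ of $u$ rows outside $F(L_1)+\dots+F(L_{j-1})$, depending only on $L_1,\dots,L_{j-1}$. Let $C_j=O_j\cap(L_j\sm L_j^*)\cap(L_0\sm L_0^*)$. Rows taken from different sets $C_j$ are linearly independent and lie in $F(L_0)$, so fewer than $s$ of the $C_j$ are non-empty. Since $u\delta^2\ge1$,
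\[
\EE|C_j|\ge u\delta^2/4-2\delta\,\EE|L^*|\ge u\delta^2/8,\qquad
\EE|C_j|^2\le u\delta^2+(4ku\delta^2)^2\le17k^2u^2\delta^4 .
\]
By the Cauchy--Schwarz inequality, $(\sum_j|C_j|)^2\le s\sum_j|C_j|^2$. Taking expectations gives $t\le64\cdot17k^2s$, a contradiction.

Now write $L^*(i)$ for the set $L^*$ belonging to $U_i$. As $\EE|L|\le\delta n$, some outcome satisfies $\sum_i|L^*(i)|\ge\eta N(|L|+\delta n)/32$. Then $|L|\ge\eta\delta n/32$, and $|L^*(i)|\ge\eta|L|/64$ for at least $\eta N/64$ indices $i$, as required.
\end{proof}

We also need to handle columns which are close to a space of small dimension.

\begin{lemma}\label{rich}
Let $m$ be an integer with $r\le m\le e^{\sqrt k}/8$, and let $\eta\le m^{-30}$. Let $X$ be $\omega$-balanced of size $n$, and let $E\subseteq\RR^X$ be a subspace of dimension at most $m$. Suppose that, for each $y$ in some subset of $V$, we are given $\hat a_y\in E$ such that $D_y=\{x:a_y(x)\ne\hat a_y(x)\}$ has size at most $\eta n$. Call $x$ \emph{rich} if it lies in at least $n\omega/\eta$ of the sets $D_y$. If at least $n/2$ vertices are rich, then $X$ can be levelled at cost $\omega/\eta$.
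\end{lemma}

\begin{proof}
Note that $n\ge1/\eta$. Put $\ell=8m$ and $N=\ell^{22}\omega$. For rich $x$ and $1\le i\le N$, greedily choose distinct vertices $y(x,i)$ with $x\in D_{y(x,i)}$. For each $i$, take a basis of maximum volume among the vectors $\hat a_{y(x,i)}$, and let $Z_i\subseteq V$ be the corresponding set of at most $m$ vertices. By Cramer's rule, $\hat a_{y(x,i)}=\sum_{z\in Z_i}c_{xz}\hat a_z$ with all $|c_{xz}|\le1$. The vector
\[
v_{x,i}=a_{y(x,i)}-\sum_{z\in Z_i}c_{xz}a_z
\]
has entries in $[-m-1,m+1]$, and vanishes outside the set $D_{x,i}=D_{y(x,i)}\cup\bigcup_{z\in Z_i}D_z$.

Let $Z=\bigcup_iZ_i$ and $u(x)=\frac12d(x,Z)+\frac1\ell\sum_iv_{x,i}(x)$. Since $|u|\le mN$, there is a set of at least $n/(2\ell^{12})$ rich vertices on which $u$ varies by at most $N/\ell^{11}$. Let $L$ be a random $2m$-subset of it. Call $i$ \emph{bad} if $x'\in D_{x,i}$ for some distinct $x,x'\in L$. This has probability at most $\ell^{15}\eta\le\ell^{-12}$, so we may fix $L$ with at most $N/\ell^{12}$ bad indices. Define
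\[
w=\frac12 1_Z+\frac1\ell\sum_{x\in L}\sum_i\Bigl(1_{\{y(x,i)\}}-\sum_{z\in Z_i}c_{xz}1_{\{z\}}\Bigr),
\qquad U_i=\{y(x,i):x\in L\}.
\]
Then $1/\ell\le w\le1-1/\ell$ on $Z\cup\bigcup_iU_i$, and $w$ vanishes elsewhere. Its total is at most $\ell N$, and $|w(\Gamma(x))-u(x)|\le N/\ell^{11}$ for $x\in L$. If $i$ is not bad, the $L\times U_i$ submatrix is the sum of an invertible diagonal matrix and a matrix of rank at most $m$, so it has rank at least $m\ge r$. As $|L|<\ell$, this means that $U_i$ is $(r,1/\ell)$-robust on $L$. Lemma~\ref{switch}, applied to these sets and $f(x)=d(x,V)$, levels $X$ at cost $2\ell^2N\le\omega/\eta$.
\end{proof}

When the rank is small we use a theorem of Olson. Zero-sum theorems were applied to degrees in a similar way in \cite{AFK,CSY}.

\begin{theorem}[\cite{Olson}]\label{olson}
If $q$ is a prime power, then every sequence of more than $m(q-1)$ elements of $\ZZ_q^m$ has a non-empty subsequence with sum zero.
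\end{theorem}

We can now level, at polynomial cost, any large set whose neighbourhoods are pairwise far apart.

\begin{theorem}\label{diverse}
There is an absolute integer $A$ such that the following holds for all large $k$. Let $X$ be $\omega$-balanced with $|X|\ge k^A$. Let $\nu$ be a probability measure on $V$ giving each vertex mass at most $1/(k^A\omega)$. If $\nu(\Gamma(x)\triangle\Gamma(x'))\ge1/k$ for all distinct $x,x'\in X$, then $X$ can be levelled at cost $k^A\omega$.
\end{theorem}

\begin{proof}
Put $m_1=(60kr)^2$ and $m=(120km_1)^2$, choose
\[
m\ll J\ll b_0\ll1/\eta\ll N\ll b_2\ll b_1\ll n_1\ll n\ll k^A,
\]
and let $\ell=\eta^{-3}$. Suppose that $X$ cannot be levelled at cost $k^A\omega$. The same is then true of its subsets.

We shall use the following dichotomy twice. Call a vertex set \emph{free} if every non-trivial linear combination of its columns has at least $\eta|X|$ non-zero entries. A free $m$-set is $(m,\eta)$-robust on $X$. For any vertex set $P$ and integer $t$, one of the following holds.
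\begin{itemize}
\item[(a)] $P$ contains $t$ disjoint free $m$-sets.
\item[(b)] There is a subspace $E\subseteq\RR^X$ of dimension less than $m$ such that, for all but $tm$ vertices $y\in P$, the column $a_y$ agrees with some $\hat a_y\in E$ outside a set $D_y$ of size at most $\eta|X|$.
\end{itemize}
Indeed, if (a) fails, discard a maximal disjoint family of free $m$-sets, and let $E$ be spanned by the columns of a maximal free subset of the rest.

\begin{claim}\label{equal}
By deleting at most $n^5\omega$ vertices of $V$, we can make $d(x,V)$ the same for $n_1$ vertices $x\in X$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{equal}]
Shrink $X$ to $n$ vertices on which $\nu(\Gamma(x))$ varies by at most $n^{-3}$. Apply the dichotomy with $P=V$ and $t=n^3\omega$.

Suppose that (a) holds, and let $U$ be the union of the $t$ free sets. Let $\xi$ be a standard Gaussian vector in the subspace of $L^2(\nu)$ spanned by the functions $1_{\Gamma(x)}$, $x\in X$. Put
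\[
\varphi(x)=\tfrac14d(x,U)+tm\,\langle\xi,1_{\Gamma(x)}\rangle ,
\]
leaving $\varphi$ undefined if $\|\xi\|^2>10n$, which has probability at most $1/10$. The inner products are centred Gaussians of variance at most $1$, and their differences have variance at least $1/k$. So Lemma~\ref{spread} applies with $s=r$, $\Lambda=3tm$ and $\sigma=t/\ell^{12}$. We get an outcome $\xi$ and a set $L$ on which $\varphi$ varies by at most $\sigma$, and on which at least $t/\ell$ of the free sets are $(r,1/\ell)$-robust.

Let $\bar\xi$ be $\xi$ truncated to $[-n^2,n^2]$, so that $\int|\xi-\bar\xi|\,d\nu\le\|\xi\|^2/n^2\le10/n$. Define
\[
w(y)=\tfrac14 1_U(y)+tm\,(n^2+\bar\xi(y))\,\nu(y).
\]
The second term lies in $[0,1/2]$, and the total weight is at most $3tmn^2\le(t/\ell^{11})^2$. On $X$, the function $w(\Gamma(x))-\varphi(x)$ varies by at most $21tm/n$. Hence $d(x,V)-w(\Gamma(x))$ varies by at most $2\sigma$ on $L$. Lemma~\ref{switch} now levels $X$ at cost $n^6\omega$, a contradiction.

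So (b) holds. By Lemma~\ref{rich}, there is a set $X'$ of $n/2$ vertices which are not rich. Delete the exceptional vertices in (b) and all $y$ for which $D_y$ meets $X'$, at most $n^4\omega/2$ vertices in all. The remaining columns, restricted to $X'$, generate a lattice $\mathcal L\subseteq\ZZ^{X'}$ of rank less than $m$. Let $q\in[n^4\omega,2n^4\omega]$ be a power of $2$. Keep a maximal family of columns whose sum is zero in $\mathcal L/q\mathcal L$, and delete the others. By Theorem~\ref{olson}, this deletes fewer than $mq$ vertices. The degrees from $X'$ into what is left of $V$ are multiples of $q$, and differ by at most $(m+1)q$. So at least $n/(2m+4)\ge n_1$ of them are equal.
\end{proof}

It remains to deal with the edges inside $X$. Replace $X$ and $V$ by the sets given by Claim~\ref{equal}; the deleted vertices have $\nu$-measure at most $1/(2k)$. Sampling from $\nu$ conditioned on the new $V$, and using Chernoff's bound, we find disjoint sets $Y_0,Y_1,Y_2\subseteq V$ with $|Y_j|=b_j$ such that any two rows differ on at least $b_j/(4k)$ vertices of $Y_j$. Shrink $X$ so that each $d(x,Y_j)$ is constant on $X$. Its size is now $n'\ge\sqrt{n_1}$.

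Let $W_j$ be a uniformly random subset of $Y_j$, and put $\varphi_j(x)=\frac12d(x,Y_j)-d(x,W_j)$. Up to an additive constant, deleting $W_j$ adds $\varphi_j$ to the degrees in $X$, and deleting $Y_j\sm W_j$ adds $-\varphi_j$. Since $\varphi_j(x)$ and $\varphi_j(x)-\varphi_j(x')$ are shifted binomial variables, for $x\ne x'$ and any interval $I$ of length $|I|\ge1$ we have
\begin{equation}\label{binomial}
\PP\bigl(|\varphi_j(x)|\le\sqrt{b_j}\bigr)\ge\tfrac34,\qquad
\PP\bigl(\varphi_j(x)-\varphi_j(x')\in I\bigr)=O\bigl(|I|\sqrt{k/b_j}\bigr).
\end{equation}
We apply the dichotomy again, this time with $P=X$ and $t=N$. The next two claims give the required contradiction.

\begin{claim}\label{high}
If (a) holds, then $X$ can be levelled at cost $b_1+b_2$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{high}]
Let $U_1,\dots,U_N$ be the free sets and $U$ their union. They are $(m,\eta/2)$-robust on $X\sm U$. For $x\in X\sm U$, regard $\varphi_1(x)$ as undefined if it is within $3b_2$ of $\varphi_1(u)$ for some $u\in U$. By \eqref{binomial} this has probability at most $1/4$. Apply Lemma~\ref{spread} with $s=2m_1$, $\Lambda=\sqrt{b_1}$ and $\sigma=1/2$. We get $W_1$ and a set $L$ of size at least $n_1^{1/4}$, on which $\varphi_1$ takes a single value $c$ and at least $\eta N/128$ of the $U_i$ are $(2m_1,\eta/128)$-robust.

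Each such $U_i$ splits into the part where $\varphi_1<c-3b_2$ and the part where $\varphi_1>c+3b_2$. By subadditivity of rank, one of the two parts is $(m_1,\eta/256)$-robust on $L$. Replacing $W_1$ by $Y_1\sm W_1$ if necessary, we may assume that this is the lower part for at least $\eta N/256$ indices. Let $U^-$ be the union of these lower parts.

Apply Lemma~\ref{spread} on $L$ to $\varphi_2(x)+\frac12d(x,U^-)$, with $s=r$, $\Lambda=2\sqrt{b_2}$ and $\sigma=1$. We get $W_2$ and $L'\subseteq L$ on which this function varies by at most $1$, and on which at least $N/\ell$ lower parts are $(r,1/\ell)$-robust. Put $V'=V\sm(W_1\cup W_2)$. Apply Lemma~\ref{switch} on $L'$, with $w=\frac12 1_{U^-}$ and $f(x)=d(x,V'\cup U^-)$, to get $S$ and $W\subseteq U^-$. Let $S'=S\cup(U^-\sm W)$. Then $d(x,S'\cup V')$ attains its maximum over $S$ at least $k$ times. Its values on $U^-\sm W$ are smaller, because $\varphi_1<c-3b_2$ there, while $|\varphi_2|\le b_2/2$ and $|S'|\le b_2$.
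\end{proof}

\begin{claim}\label{low}
If (b) holds, then $X$ can be levelled at cost $b_0$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{low}]
By \eqref{binomial} we can fix $W_0$ so that at most $(n'/4J)^2$ ordered pairs have $|\varphi_0(x)-\varphi_0(x')|\le2J^4$. Then no interval of length $2J^4$ contains the values of more than $n'/(4J)$ vertices. Partition the vertices which are not exceptional in (b) by the value of $\varphi_0$. The parts of size at least $n'/(8b_0)$ cover at least $n'/4$ vertices. So we can greedily choose $J$ such parts $Z_1,\dots,Z_J$ whose values increase in steps of at least $J^4$.

Choose $y_j\in Z_j$ for each $j$, and $\chi\in\{0,1\}^J$, uniformly and independently. Fix the $y_j$ for a moment. Outside $\bigcup_jD_{y_j}$, the vector $\sum_j\chi_ja_{y_j}$ agrees with a member of $E$, so this restriction takes at most $(J+1)^m\le2^{J-1}$ values. Hence, with probability at least $1/2$, the same restriction arises from some $\chi'$ later than $\chi$ in colexicographic order. At the last index $j$ where they differ, $\chi_j=0$ and $\chi'_j=1$.

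Given an integer $\tau$ and sets $R\subseteq T$, say that $x$ \emph{fits} $(T,R)$ if there is $R'\subseteq T$ such that
\[
d(x,R')=d(x,R)+\tau,\quad\text{and}\quad d(z,R'\cup\{x\})=d(z,R)\ \text{ for all but $J\eta n'$ vertices $z\in X$.}
\]
By the last paragraph, there are $j$ and $|\tau|<J$ such that, with probability at least $p=1/(4J^2)$, the vertex $y_j$ fits the pair $T=\{y_i:i<j\}$, $R=\{y_i:i<j,\ \chi_i=1\}$. So, with probability at least $p/2$, this pair is fitted by at least $p|Z_j|/2$ vertices of $Z_j$. Put $u=4k/p$. The probability that $T$ meets a given set of $uJ$ vertices is less than $p/2$, so we can choose $u$ such pairs $(T_i,R_i)$ with the $T_i$ disjoint. Let $R^*=\bigcup_iR_i$.

For each $i$, split the vertices of $Z_j$ which fit $(T_i,R_i)$ into pieces according to $d(x,R^*)$. The sizes of all the pieces sum to at least $2k|Z_j|$. Discard the pieces smaller than $|Z_j|/(u(uJ+1))$, which loses at most $|Z_j|$. Some vertex lies in $k$ of the remaining pieces. These have the same value of $d(x,R^*)$ and belong to distinct indices, say $1,\dots,k$.

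Choose $x_i$ at random from the $i$th of these pieces, with witness $R_i'$. As $b_0\ll1/\eta$, with positive probability the $x_i$ are distinct and none of them is among the $J\eta n'$ exceptions for another. Let
\[
S=\{x_1,\dots,x_k\}\cup\bigcup_{i\le k}R_i'\cup\bigcup_{i>k}R_i .
\]
Then $d(x_i,S)=d(x_i,R^*)+\tau$ for every $i$, so $x_1,\dots,x_k$ have the same degree into $S\cup(V\sm W_0)$. The other vertices of $S$ have smaller degree, since they lie in $Z_1\cup\dots\cup Z_{j-1}$ and $|S|<J^4$.
\end{proof}

This completes the proof of Theorem~\ref{diverse}.
\end{proof}

When Theorem~\ref{diverse} does not apply, many vertices have similar neighbourhoods. We exploit this in two recursions of depth $O(\log k)$. The first is the cograph argument of Erd\H{o}s and Hajnal \cite{EH}.

\begin{lemma}\label{hk}
We have $h(k)\le k^{O(\log k)}$.
\end{lemma}

\begin{proof}
Put $\alpha=1/(32k^2)$, $\kappa=2/\alpha$ and $K=2\kappa^A$, and let $K\ll n$. First consider an $n$-vertex graph in which any two neighbourhoods differ in at least $\alpha n$ vertices. Apply Lemma~\ref{gap}, which deletes at most $\alpha n/2$ vertices. In case (i), $H$ is $k$-good. In case (ii), apply Theorem~\ref{diverse} with $\kappa$ in place of $k$ and $\nu$ uniform on $V(H)$, and use $(*)$. Either way there is a $k$-good induced subgraph.

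Now let $G$ have $N$ vertices and no $k$-good induced subgraph. Call two vertices, possibly equal, \emph{close} if their neighbourhoods differ in at most $2\alpha N$ vertices. At least $N^2/(10n^2)$ ordered pairs are close; otherwise, by Chernoff's bound, $n$ random vertices would with positive probability induce a graph of the kind just considered. So there is a set $X$ of $\lceil N/(10n^2)\rceil$ vertices close to some vertex $x$. For $N\ge2$, there is also a set $Y$ of at least $N/4$ vertices, disjoint from $X$, which is contained in $\Gamma(x)$ or disjoint from it.

We show by induction that if $N\ge(10n^2)^j$ and $2^j\le2k^2$, then $G$ contains an induced cograph on $2^j$ vertices. The case $j=0$ is trivial. For $j\ge1$, find one on $2^{j-1}$ vertices in $X$. Remove from $Y$ the at most $2\alpha k^2N=N/16$ vertices on which one of its members differs from $x$, and find another on $2^{j-1}$ vertices in the rest of $Y$. Either all or none of the edges between the two are present, so together they induce a cograph.

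Cographs are perfect, so one with at least $k^2$ vertices has a clique or an independent set of size $k$, which is $k$-good. Hence $N\le k^{O(\log k)}$.
\end{proof}

\begin{theorem}\label{general}
There is an integer $K_0=k^{O(\log k)}$ such that every $\omega$-balanced set $X$ with $|X|\ge K_0$ can be levelled at cost $K_0\omega$.
\end{theorem}

\begin{proof}
Let $\eta=r^{-30}$ and $1/\eta\ll\kappa$. Put $n=\kappa^A$, $\beta=\kappa^{-1/2}$, $h=h(k)+1$ and $t=\lceil\log_2k\rceil$. We may assume that $|X|=2h(2n^5)^t$, which is $k^{O(\log k)}$ by Lemma~\ref{hk}. Let $M=|X|^2\omega$ and $M'=2M/\eta^2$, and suppose that $X$ cannot be levelled at cost $7hM'$. In this proof $\Gamma(x)$ denotes the neighbourhood in $V$.

Call a probability measure $\nu$ on $V$ \emph{spread} if all its point masses are at most $1/M$. Consider the distance $\nu(\Gamma(x)\triangle\Gamma(x'))$ for such a measure. By Theorem~\ref{diverse} with $\kappa$ in place of $k$, a maximal $(1/\kappa)$-separated subset of $X$ has fewer than $n$ elements. So $X$ splits into at most $n$ \emph{$\nu$-clusters} of diameter at most $2/\kappa$.

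\begin{claim}\label{control}
Let $I_0,I_1\subseteq X$ each have size at least $2h$. Then there are $J_i\subseteq I_i$ with $|J_i|\ge|I_i|/n^2$, and an $M$-set $P\subseteq V$, such that $d(x,P)\le\beta M$ on $J_0$ and $d(x,P)\ge(1-\beta)M$ on $J_1$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{control}]
Call $y\in V$ \emph{rare} for $x\in I_i$ if fewer than $\eta|I_i|$ vertices of $I_i$ have the same adjacency to $y$ as $x$ does. Call $x\in I_i$ \emph{typical} if it has at most $M$ rare vertices. By Lemma~\ref{rich}, with $m=r$ and $E$ the space of constant vectors, at least half of each $I_i$ is typical.

Fix a typical $x_1\in I_1$. Suppose that $|\Gamma(x_1)\sm\Gamma(x_0)|\le3M'$, and hence $|\Gamma(x_1)\triangle\Gamma(x_0)|\le7M'$, for every typical $x_0\in I_0$. By deleting at most $7hM'$ vertices we can give $h$ vertices of $I_0$ the same neighbourhood in $V$. These contain a $k$-good induced subgraph, so $X$ is levelled, a contradiction. Thus for some typical $x_0\in I_0$ there is an $M'$-set $Y\subseteq\Gamma(x_1)\sm\Gamma(x_0)$ containing no vertex rare for $x_0$ or $x_1$.

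For independent random $z_i\in I_i$, the expected size of $Y\cap\Gamma(z_1)\sm\Gamma(z_0)$ is at least $\eta^2M'=2M$. Let $\nu$ be uniform on $Y$, and let $J_i$ be the part of $I_i$ in the $\nu$-cluster of $z_i$. Then $|J_i|<|I_i|/n^2$ with probability at most $1/n$. So we can choose $z_0,z_1$ such that both $J_i$ are large enough and $Y\cap\Gamma(z_1)\sm\Gamma(z_0)$ contains an $M$-set $P$. Each vertex of $J_i$ differs from $z_i$ on at most $2M'/\kappa\le\beta M$ vertices of $Y$.
\end{proof}

Let $I\subseteq X$ with $|I|\ge2hn^5$. A \emph{splitting} of $I$ consists of sets $J_0,J_1\subseteq I$ of size at least $|I|/n^5$, a \emph{centre} $z\in J_0$, and $M$-sets $P_0,P_1\subseteq V$, such that every $x\in J_i$ has $d(x,P_i)\ge(1-\beta)M$ and $d(x,P_{1-i})\le\beta M$. In particular $J_0$ and $J_1$ are disjoint. For $y\in V$, let $\pi(y)$ be the sum over $i\in\{0,1\}$ of the proportion of vertices of $J_i$ which differ from $z$ at $y$.

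For any spread $\nu$, two applications of Claim~\ref{control} inside the largest intersection of $I$ with a $\nu$-cluster give a splitting with $\int\pi\,d\nu\le4/\kappa$. The spread measures form a polytope, which is non-empty as $|V|\ge M$ by Claim~\ref{control}. By the minimax theorem, there is a random splitting of $I$ such that
\begin{equation}\label{minimax}
\EE\sum_{y\in P}\pi(y)\le4M/\kappa\qquad\text{for every $M$-set }P\subseteq V.
\end{equation}

We now build generations $0,\dots,t$ of disjoint classes, starting from the single class $X$. Given a generation with at most $k$ classes, split them independently as in \eqref{minimax}. For a vertex $x$ in one of the sets $J_i$, let $u(x)$ count the vertices at which $x$ differs from its centre, among the sets $P_0,P_1$ of the \emph{other} classes. By independence and \eqref{minimax}, the sum over all the sets $J_i$ of the average of $u$ has expectation at most $8k^2M/\kappa\le\beta M/2$. Fix an outcome with at most this value. In each $J_i$, at least half of the vertices have $u(x)\le\beta M$, and these form a class of the next generation.

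Let $S$ consist of one vertex from each class of generation $t$, so that $k\le|S|\le2k$. Consider a class with children $I_0,I_1$ and sets $P_0,P_1$. Call $y\in P_i$ \emph{clean} if it is adjacent to all of $S\cap I_i$, to none of $S\cap I_{1-i}$, and to all or none of $S\cap I'$ for each other class $I'$ in the generation of the parent. At most $2k\beta M\le M/2$ vertices of $P_i$ are not clean.

We equalise the degrees $d(x,S\cup(V\sm W))$ from the last generation backwards, starting with $W=\emptyset$. They always differ by at most $c=\omega+2k+|W|$. Suppose that they are constant on $S\cap I$ for each class $I$ of generation $j+1$. For each class of generation $j$, add to $W$ at most $c$ new clean vertices of $P_0$ or $P_1$, so as to equalise its two children. This does not affect the differences inside any other class of generation $j$. Each generation multiplies $c$ by at most $k+1$, so $c\le3k(k+1)^t\omega\le M/2$ throughout and we never run out of clean vertices. In the end all of $S$ has the same degree, so $X$ is levelled at cost $M$, a contradiction.
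\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\Delta\ge1$. Apply Lemma~\ref{gap} with $K=2K_0\ge k$. If $H$ is $K$-good, we are done. If $H$ has no vertices, then $n\le K^{C_0}\sqrt\Delta$, so any $k$-good induced subgraph will do, and Lemma~\ref{hk} provides one. In case (ii), Theorem~\ref{general} and $(*)$ give a $k$-good induced subgraph which misses at most
$K^{C_0}\sqrt\Delta+K_0\omega\le k^{O(\log k)}\sqrt\Delta$ vertices.
\end{proof}

\section{Remarks}\label{remarks}

Theorem~\ref{general} also gives the bound on $C(k)$ stated in the introduction. In a graph $G$ with at least $2K_0$ vertices, some set $X$ of $K_0$ vertices has degrees differing by at most $2K_0$. This set is $3K_0$-balanced with respect to $V(G)\sm X$. Levelling it creates $k$ equal degrees after at most $K_0+3K_0^2$ deletions.

For the lower bound we start from a union of stars, as in \cite{CLZ,GP}, and replace each centre by a class of about $\sqrt{k/\log k}$ vertices. To stop vertices of one class from having equal degrees too often, we join the classes by the inhomogeneous random graph used in \cite{AKS,CY20}.

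\begin{proof}[Proof of Theorem~\ref{lower}]
Let $a=\lfloor c'\sqrt{k/\log k}\rfloor$ for a small constant $c'>0$, and put $n=ak^2$ and $s=\lfloor k/10\rfloor$. Take $k^2$ classes of $a$ vertices, and give the $i$th vertex $v$ of each class the weight $p_v=1/4+i/(2a)$. Form a graph $F$ by joining each pair $u,v$ independently with probability $p_up_v$.

Fix a set $T$ of $t$ vertices and $s$ disjoint pairs $(u_j,v_j)$ in $T$, each inside a class, with $p_{u_j}<p_{v_j}$. The variable $\sum_j(d(v_j,T)-d(u_j,T))$ has mean at least $s(t-2)/(8a)$. It is a combination of at most $2st$ independent indicators with coefficients in $[-2,2]$. By Hoeffding's inequality it vanishes with probability at most $\exp(-st/(1024a^2))\le n^{-2t}$. There are at most $n^t$ choices of $T$ and the pairs. So we can fix $F$ such that no induced subgraph contains $s$ disjoint pairs, each consisting of two vertices of one class with equal degrees.

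Let $g=\lceil\sqrt{a\Delta}/k\rceil$, and let $R$ be the largest multiple of $k^2$ with $Rg+n\le\Delta$. Take $R/k^2$ disjoint copies of $F$, and number their classes $1,\dots,R$, copy by copy. Join class $j$ completely to a new independent set $V_j$ of size $jg$. The resulting graph has maximum degree at most $\Delta$.

Suppose that deleting at most $b=k^2g/100$ vertices leaves a $k$-good graph $H$. For large $\Delta$ we have $b<aR/2$, so a vertex survives in some class $j\ge R/2$. Hence $\Delta(H)>a$, and all vertices of maximum degree lie in classes. A vertex of class $j$ has degree between $jg-b$ and $jg+n$ in $H$, so these vertices lie in at most two copies of $F$. Two of them in the same class have the same degree in what remains of their copy. By the choice of $F$, they therefore occupy at least $k-4s\ge k/2$ classes, say $j_0<j_1<\cdots$. As $\Delta(H)\le j_0g+n$, at least $ig-n$ vertices of $V_{j_i}$ have been deleted. Summing over $i<k/2$ gives more than $b$ deletions, a contradiction. Since $b\ge k\sqrt{a\Delta}/100$, the theorem follows.
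\end{proof}

The best constant in Conjecture~\ref{conj} thus lies between $k^{5/4-o(1)}$ and $k^{O(\log k)}$. We have not been able to decide whether it is polynomial in $k$. Lemma~\ref{gap} and Theorem~\ref{diverse} are polynomial, and the only superpolynomial losses come from the recursions in Lemma~\ref{hk} and Theorem~\ref{general}.

\end{document}
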